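\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{TheoremA}{Theorem A}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\si{\sigma}
\def\La{\Lambda}
\def\vep{\varepsilon}
\def\e{\mathrm{e}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\xX{\mathscr{X}}
\def\HT{\mathcal{HT}}
\def\sgn{\operatorname{sgn}}

\title{An elementary construction of an example\\ derived from the Lorenz attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Yang, Yang and Zheng proved that every closed 4-manifold carries a $C^1$ open set of vector fields, away from homoclinic tangencies, with a Lyapunov stable singular chain recurrence class that contains a robust heterodimensional cycle. The class also carries a sectionally expanded plane bundle lying strictly inside a bundle of its finest dominated splitting. We give a simpler proof of the full theorem. Apart from the geometric Lorenz model, it uses only classical facts about hyperbolic sets and attracting sets.
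\end{abstract}

\section{Introduction}

\subsection{Motivation}

In dimension three, a vector field away from homoclinic tangencies can be $C^1$ approximated by singular hyperbolic ones \cite{CY17}. Li, Yang, Yang and Zheng \cite{LYYZ} showed that dimension four is different. By modifying the product of a Lorenz attractor with a contracting line, they obtained a Lyapunov stable singular class that has a robust heterodimensional cycle and stays away from tangencies. An earlier four-dimensional example with robust cycles \cite{BLY} is accumulated by tangencies.

Related examples have appeared since. In dimension at least five there are robustly transitive singular attractors that are not sectionally hyperbolic \cite{ABMR}. In dimension four there is a robustly nontrivial singular hyperbolic class that is not Lyapunov stable \cite{LPYYZ}. Neither result contains the theorem of \cite{LYYZ}, and we know of no other proof of that theorem.

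The proof in \cite{LYYZ} draws on a good deal of $C^1$ theory. Tangencies and the plane bundle are treated with the extended linear Poincar\'e flow \cite{LGW}, limits of periodic orbits of nearby fields, an ergodic criterion for domination, and results of Wen and Gourmelon \cite{W02,Go}. The cycle is obtained by adapting the proof of a perturbation theorem of Bonatti and D\'iaz \cite{BD08}. It is placed in the class of the singularity by means of a dichotomy of Gan and Yang \cite{GY} and a consequence of the entropy theory of \cite{PYY}. We show that, for a suitably chosen example, none of these tools is needed.

\subsection{Precise statement of the result}

Let $M$ be a closed Riemannian manifold and $\xX^1(M)$ the space of $C^1$ vector fields on it. For $Y\in\xX^1(M)$ write $\phi_t=\phi^Y_t$ for the flow, $\Phi_t=\Phi^Y_t$ for its derivative, and $p_t=\phi_t(p)$. The chain recurrence class of $p$ is $C(p,Y)$. A compact invariant set is \emph{Lyapunov stable} if each of its neighborhoods contains the forward orbit of a smaller neighborhood.

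The \emph{index} of a transitive hyperbolic set is the dimension of its stable bundle. Two such sets with different indices form a \emph{robust heterodimensional cycle} if the unstable set of each meets the stable set of the other, and the same holds for their continuations for all nearby fields. We write $Y\in\HT$ if the stable and unstable manifolds of some hyperbolic periodic orbit of $Y$ meet non-transversely.

Over a compact invariant set, an invariant splitting $F_1\oplus F_2$ is \emph{dominated} if $\|\Phi_t|_{F_1(p)}\|\,\|\Phi_{-t}|_{F_2(p_t)}\|$ tends to zero exponentially as $t\to+\infty$, uniformly in $p$. An invariant plane bundle $E$ is \emph{sectionally expanded} if the same is true of $|\det\Phi_{-t}|_{E(p)}|$. The \emph{finest dominated splitting} is the dominated splitting of the tangent bundle in which no bundle has a further dominated splitting.

\begin{Definition}[\cite{LYYZ}]
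An invariant subbundle over a chain transitive set is \emph{exceptional} if it has dimension at least two, contains the vector field, and is a proper subbundle of one of the bundles of the finest dominated splitting.
\end{Definition}

\begin{TheoremA}[Li--Yang--Yang--Zheng]
Let $M$ be a closed Riemannian 4-manifold. There are an open set $U\subset M$ and a non-empty open set $\cV\subset\xX^1(M)\setminus\overline{\HT}$ such that every $Y\in\cV$ satisfies $\phi^Y_t(\overline U)\subset U$ for all $t>0$ and has the following properties.
\begin{itemize}
\item $Y$ has exactly one singularity $\si_Y$ in $U$, and $\si_Y$ is hyperbolic.
\item $C(\si_Y,Y)$ is contained in $U$ and is Lyapunov stable. No other chain recurrence class in $U$ is Lyapunov stable.
\item There is a robust heterodimensional cycle in $C(\si_Y,Y)$.
\item Over $C(\si_Y,Y)$ there is an exceptional, sectionally expanded plane bundle $E^Y$, which depends upper semi-continuously on $Y$.
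\end{itemize}
\end{TheoremA}

Upper semi-continuity means that if $Y_n\to Y$ in $\cV$ and points $p^n\in C(\si_{Y_n},Y_n)$ converge to $p$, then $p\in C(\si_Y,Y)$ and $E^{Y_n}(p^n)\to E^Y(p)$.

\subsection{Idea of the construction}

As in \cite{LYYZ}, the example is a perturbation of a skew product over a Lorenz attractor, with one-dimensional fibers. There are four simplifications.

First, near the singularity we contract the fibers faster than the speed of the flow can grow. One inequality then shows that the graph transform contracts the planes \emph{containing the vector field}. Containing the vector field is a closed condition, even at a singularity. So the contraction survives perturbation by compactness, and it produces $E^Y$ directly.

Second, $E^Y$ and the strong stable bundle exclude tangencies by a dimension count.

Third, we make the fibers neutral over a whole horseshoe, where \cite{LYYZ} uses one periodic orbit. A single explicit perturbation then gives a blender and both connections of the cycle.

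Fourth, we iterate curves lying in arbitrary open subsets of $U$. This shows that the stable manifolds of the singularity and of a saddle in the cycle are dense in $U$. The assertions about the chain recurrence class follow, and there is no need to find a non-singular invariant set in the class beforehand.

\subsection{Further discussions}

Several ingredients are borrowed. The skew product and the plan of the proof come from \cite{LYYZ}. So does the use of strong expansion near the singular leaf to make up for the cutting of curves, a variant of an argument of Williams \cite{Wi}. Iterating disks in a neighborhood of a Lyapunov stable class is familiar from \cite{PYY,CY}. Blenders are due to Bonatti and D\'iaz \cite{BD96}, and we use the standard covering argument for them; see \cite[Section 6.2]{BDV} and \cite{NP,BKR}. The truncated speed in Lemma \ref{lem.linear} is akin to Liao's rescaling (see \cite{GY}) and to the reparametrizing cocycles of \cite{BdL}.

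No lemma of \cite{LYYZ} is used. We do not address the question, raised there, whether the class is transitive or isolated.

Section \ref{sect.prelim} lists the classical facts we need. Section \ref{sect.example} builds the example and the cycle, and deduces Theorem A from three propositions. These are proved in Sections \ref{sect.bundle}, \ref{sect.tangency} and \ref{sect.class}.

\section{Preliminaries}\label{sect.prelim}

\subsection{Hyperbolicity}

The following facts are standard; see \cite{HPS,KH} and \cite[Appendix B]{BDV}.
\begin{enumerate}[label=(H\arabic*)]
\item Suppose that the maximal invariant set in a compact set $N$, for a flow or a local diffeomorphism, is hyperbolic and lies in the interior of $N$. (A hyperbolic singularity is allowed.) For $C^1$ close systems the maximal invariant set in $N$ is hyperbolic and topologically equivalent to it. A forward orbit that stays in $N$ lies in the stable set of this continuation, and a backward orbit that stays in $N$ lies in its unstable set. Compact parts of the invariant manifolds of hyperbolic singularities and periodic orbits vary continuously in the $C^1$ topology.
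\item Let $\gamma$ be a hyperbolic periodic orbit of $Y$, let $p\in W^s(\gamma)$ and $v\in T_pM$. The following are equivalent: $v\in T_pW^s(\gamma)$; $\Phi_tv$ is bounded for $t\ge0$; $|Y(p_t)\wedge\Phi_tv|\to0$ as $t\to+\infty$. The same holds for $W^u(\gamma)$ with time reversed.
\item Dominated splittings are continuous. A dominated splitting $T_\La M=E^{ss}\oplus F$ is \emph{partially hyperbolic} if $E^{ss}$ is uniformly contracted. In that case every compact invariant set of a nearby field, in a small neighborhood of $\La$, has a partially hyperbolic splitting close to the given one.
\end{enumerate}

\subsection{Chain recurrence and attracting sets}

An \emph{$\vep$-chain} is a finite sequence of orbit segments of duration at least $1$, each followed by a jump of size less than $\vep$. Write $p\dashv p'$ if for every $\vep>0$ there is an $\vep$-chain from $p$ to $p'$. Then $C(p,Y)=\{p':p\dashv p'\dashv p\}$; see \cite{Co}. The relation $\dashv$ is closed in $(Y,p,p')$. Hence the chain recurrent set and the class of a hyperbolic singularity depend upper semi-continuously on $Y$.

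A compact invariant set is \emph{asymptotically stable} if it is Lyapunov stable and attracts all nearby points. We use the converse Lyapunov theorem in the following form.

\begin{Lemma}[{\cite[Theorem 3.2]{Wil}}; see also \cite{FP}]\label{lem.wilson}
Let $\La$ be an asymptotically stable set of a smooth vector field $X$. On the basin of $\La$ there is a smooth function $h\ge0$ with compact sublevel sets, such that $h^{-1}(0)=\La$ and $dh(X)<0$ outside $\La$.
\end{Lemma}

\section{The example: construction and robust properties}\label{sect.example}

\subsection{The Lorenz attractor}

We use the geometric Lorenz flow of \cite{ABS,GW} with convenient constants. See \cite[Section 3.3]{AP} for its construction and singular hyperbolicity, and also \cite[Section 2]{GP}. For each $b\in(0.95,1)$ it is given by a smooth field $X^0$ on $\RR^3$, with coordinates $u=(x,y,z)$, having the following properties.
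\begin{enumerate}[label=(P\arabic*)]
\item Near the cube $K_0=[-1,1]^3$ one has $X^0=(4x,-8y,-3z)$. We denote the origin by $O$ and the top face $z=1$ by $\Sigma_0$.
\item Two flow tubes outside the cube carry the upper halves of the faces $x=\pm1$ into the interior of $\Sigma_0$ in bounded time, by the maps $(\pm1,y,z)\mapsto(\pm b(2z-1),\pm\frac12+\frac y4,1)$. Thus the first return map of $\Sigma_0$ is defined for $x\ne0$ and equals $R_0(x,y)=(f(x),g(x,y))$, where
\[
f(x)=b\sgn(x)\,(2|x|^{3/4}-1),\qquad g(x,y)=\tfrac12\sgn(x)+\tfrac14x^2y .
\]
\item The maximal invariant set $\La_0$ in the union of the tubes and the upper half of the cube is asymptotically stable, and its basin contains $\Sigma_0$. It avoids the boundary of $\Sigma_0$, and $O$ is its only singularity.
\item There is a partially hyperbolic splitting $T_{\La_0}\RR^3=E^{ss}\oplus E$, where $E$ is a sectionally expanded plane bundle containing $X^0$.
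\end{enumerate}
Put $J=[-\frac1{16},\frac1{16}]$. Since $f'(x)=\frac32b|x|^{-1/4}$,
\begin{equation}\label{eq.f}
\inf f'>\sqrt2,\qquad \inf\nolimits_J f'>2\sqrt2,\qquad |g_x|+|g_y|\le\tfrac34 .
\end{equation}

\begin{Lemma}\label{lem.branches}
For $b$ close to $1$ there are disjoint compact intervals $J_-\subset(-\frac1{16},0)$ and $J_0,J_+\subset(0,\frac1{16})$, and positive integers $n_0$ and $n_-=n_+$, with the following property. For $i\in\{-,0,+\}$, the intervals $f^j(J_i)$ with $0<j<n_i$ avoid $J$, and the interval $f^{n_i}(J_i)$ contains $J$ in its interior.
\end{Lemma}

\begin{proof}
For fixed intervals these conditions are open in $b$, so it suffices to treat the map $f$ with $b=1$. The inverse $\psi$ of its left branch is an increasing contraction fixing $-1$. Let $\hat J=[-\frac18,\frac18]$. Since $f(-\frac18)>\frac18$, the intervals $\psi^k(\hat J)$, $k\ge0$, are disjoint and converge to $-1$. Their preimages $I_k$ under the right branch are disjoint and converge to $0$, and $f^{k+1}(I_k)=\hat J$. As $f$ is odd, we can take $J_\pm=\pm I_k$ and $J_0=I_{k+1}$ with $k$ large.
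\end{proof}

Fix such a $b$. Let $N_i$ be the union of the orbit segments that start in $J_i\times[-1,1]\subset\Sigma_0$ and end at their $n_i$-th return. It is compact and does not contain $O$. These segments meet $J\times[-1,1]$ only at their endpoints. Hence there are smooth bump functions $\beta_i\ge0$ on $\RR^3$, supported in thin flow boxes just below the three strips, such that
\begin{equation}\label{eq.beta}
\int\beta_i\,dt=1\ \text{ along each segment of }N_i,\qquad \beta_i=0\ \text{ on }N_j\text{ for }j\ne i .
\end{equation}

\subsection{The skew product construction}

For $u\in\La_0$ let $c_t(u)=\log\|\Phi^{X^0}_t|_{E^{ss}(u)}\|$. For large $T_0$ the continuous function $m=-c_{T_0}/T_0$ is positive, and $m(O)=8$. Integrating $c_{T_0}(u_r)=c_{r+T_0}(u)-c_r(u)$ over $r\in[0,t]$ gives
\begin{equation}\label{eq.m}
c_t(u)=-\int_0^tm(u_r)\,dr+O(1),
\end{equation}
uniformly in $u$ and $t\ge0$.

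Let $\chi:\RR^3\to[0,1]$ be a smooth bump function equal to $1$ near $O$, and put $a=5\chi+\vep_0\beta_0$. If the support of $\chi$ and the constant $\vep_0>0$ are small, then $\chi$ vanishes on every $N_i$, and
\begin{equation}\label{eq.a}
a\ge0,\qquad a=5\ \text{ near }O,\qquad a<m\ \text{ on }\La_0 .
\end{equation}
On $\RR^4=\RR^3\times\RR$ define
\[
X(u,s)=\big(X^0(u),\,-a(u)s-s^3\big).
\]
Along every forward orbit $|s|$ decreases to $0$. This field has the following properties.
\begin{enumerate}[label=(C\arabic*)]
\item The set $\La=\La_0\times\{0\}$ is asymptotically stable, and its basin contains the cross-section $\Sigma=\Sigma_0\times[-1,1]$. Its only singularity $\si=(O,0)$ has eigenvalues $4,-8,-3,-5$.
\item Over $\La$ the splitting $E^{ss}\oplus E\oplus\RR\partial_s$ is invariant, and $\Phi_t$ multiplies $\partial_s$ by $\exp(-\int_0^ta(u_r)\,dr)$. Put $F=E\oplus\RR\partial_s$. By (P4), \eqref{eq.m} and \eqref{eq.a}, the splitting $E^{ss}\oplus F$ is partially hyperbolic.
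\item Let $q\in J_0$ be the fixed point of $f^{n_0}$, and let $q'\in J_-$ satisfy $f^{n_-}(q')=q$. The $n_0$-th return contracts the square $\Sigma\cap\{x=q\}$ to a point. The orbit $Q$ of this point is a hyperbolic periodic orbit of index $2$. Its stable manifold contains the squares $\Sigma\cap\{x=q\}$ and $\Sigma\cap\{x=q'\}$.
\end{enumerate}

Now identify $\RR^4$ with an open subset of $M$. Theorem A does not depend on the metric, so we take the metric to be Euclidean near $\La\cup\Sigma$. Let $h$ be given by Lemma \ref{lem.wilson}, scaled so that $h<1$ on $\Sigma$. Extend its restriction to $\{h\le2\}$ to a smooth function on $M$ that is larger than $2$ elsewhere and has only non-degenerate critical points there. By a convex combination, replace $X$ with a field on $M$ equal to $X$ on $\{h\le1\}$ and to $-\nabla h$ on $\{h\ge2\}$. We still call it $X$.

Forward orbits from $\Sigma$ are unchanged. Moreover $dh(X)<0$ except on $\La$ and at finitely many hyperbolic singularities. Since $h$ takes finitely many values on these sets, they contain all chain recurrent points of $X$.

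\subsection{Robust properties of the example}

Let $U=\{h<c\}$, and let $\cU$ be an open neighborhood of $X$ in $\xX^1(M)$. Everything below holds for all sufficiently small $c>0$ and, once $c$ is fixed, all sufficiently small $\cU$.

For $Y\in\cU$ we have $dh(Y)<0$ on $\partial U$, so $\phi^Y_t(\overline U)\subset U$ for $t>0$. The only singularity of $Y$ in $U$ is the hyperbolic continuation $\si_Y$ of $\si$. The orbit $Q$ has a continuation $Q_Y$. By (H3), the maximal invariant set $\La_Y=\bigcap_{t\ge0}\phi^Y_t(\overline U)$ has a partially hyperbolic splitting $E^{ss,Y}\oplus F^Y$ close to $E^{ss}\oplus F$.

\begin{Proposition}\label{prop.bundle}
For $Y\in\cU$ there is an invariant, sectionally expanded plane bundle $E^Y\subset F^Y$ over $\La_Y$ that contains $Y$. The plane $E^Y(p)$ is jointly continuous in $(Y,p)$.
\end{Proposition}

\begin{Proposition}\label{prop.tangency}
No $Y\in\cU$ has a homoclinic tangency.
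\end{Proposition}

\begin{Proposition}\label{prop.class}
For $Y\in\cU$, the class $C(\si_Y,Y)$ lies in $U$, is Lyapunov stable and contains $Q_Y$. No other class in $U$ is Lyapunov stable.
\end{Proposition}

\subsection{Robust heterodimensional cycles}

\begin{Lemma}\label{lem.cycle}
There is a non-empty open set $\cV\subset\cU$ such that, for $Y\in\cV$, the orbit $Q_Y$ forms a robust heterodimensional cycle with a transitive hyperbolic set $H_Y$ of index $1$ without singularities.
\end{Lemma}

\begin{proof}
\emph{The perturbation.} Let $\xi(s)$ be a smooth bump function equal to $1$ near $0$, and set
\[
X_\delta=X+\vep\,\xi(s)\big(\beta_+(u)(s-2\delta)+\beta_-(u)(s+2\delta)\big)\partial_s .
\]
Fix $\vep>0$ so small that $\mu=\e^\vep<\frac65$ and $X_\delta\in\cU$ for all $\delta\in(0,1)$. Use the coordinate $w=s/\delta$. For bounded $w$ and small $\delta$, the fiber equation of $X_\delta$ is
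\[
\dot w=\vep\beta_\pm(u)(w\mp2)-\delta^2w^3\ \text{ over }N_\pm,\qquad
\dot w=-\vep_0\beta_0(u)w-\delta^2w^3\ \text{ over }N_0 .
\]
Let $B_i=J_i\times[-1,1]\times[-3,3]$, in the coordinates $(x,y,w)$ of $\Sigma$. Consider the map on $B_-\cup B_0\cup B_+$ given on $B_i$ by the $n_i$-th return. By \eqref{eq.beta}, as $\delta\to0$ it converges in $C^1$ to
\[
G_0(x,y,w)=\big(R_0^{n_i}(x,y),\tau_i(w)\big),\qquad
\tau_\pm(w)=\pm2+\mu(w\mp2),\quad \tau_0(w)=\e^{-\vep_0}w .
\]
We show that every map $G$ that is $C^1$ close to $G_0$ has a cycle.

\emph{The two hyperbolic sets.} On $B_-\cup B_+$ the map $G_0$ is a Smale horseshoe. It is injective, contracts $y$, and expands $x$ and $w$. It stretches each box strictly across $J\times[-1,1]\times[-3,3]$ in both expanding directions, with image in $|y|\le\frac34$. So the maximal invariant set $H(G)$ in $B_-\cup B_+$ is hyperbolic of index $1$ and conjugate to the full shift on two symbols. Let $P_+(G)$ be its fixed point in $B_+$. There is also a fixed point $P_0(G)\in B_0$ of index $2$.

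By \eqref{eq.f} and $\mu<\sqrt2$, the derivative $DG_0$ maps the non-zero vectors of the cone $\cD=\{|v_y|,|v_w|\le|v_x|\}$ into its interior. Hence $W^u(P_0(G_0))$ and $W^u(P_+(G_0))$ contain graphs over a neighborhood of $J$, tangent to the interior of $\cD$, at heights $w=0$ and $w=2$ respectively. The second graph crosses $B_0\cap\{x=q\}\subset W^s(P_0(G_0))$ transversely at an interior point. By (H1),
\[
W^u(H(G))\cap W^s(P_0(G))\ne\emptyset .
\]

\emph{The blender.} Call a curve \emph{flat} if it is a $C^1$ graph over $J$, tangent to $\cD$ and contained in $\{|y|\le1,\ |w|\le1\}$. By the previous paragraph and (H1), $W^u(P_0(G))$ contains a flat curve.

Along a flat curve $\Gamma$, the coordinate $w$ varies by at most $\frac18$. So it stays in $[-\frac12,1]$ or in $[-1,\frac12]$. Since $1<\mu<\frac65$,
\[
\tau_+\big([-\tfrac12,1]\big)=[2-\tfrac52\mu,\,2-\mu]\subset(-1,1),\qquad
\tau_-\big([-1,\tfrac12]\big)\subset(-1,1).
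\]
Therefore $G(\Gamma\cap B_+)$ or $G(\Gamma\cap B_-)$ contains a flat curve. The inclusions used are strict, so one neighborhood of $G_0$ serves for all $\Gamma$. Iterating, we get nested compact arcs of $\Gamma$. A point in their intersection has its forward orbit in $B_-\cup B_+$. Thus every flat curve meets $W^s(H(G))$, and
\[
W^u(P_0(G))\cap W^s(H(G))\ne\emptyset .
\]

Finally, fix a small $\delta$ and let $\cV\subset\cU$ be a small open neighborhood of $X_\delta$. The above applies to the return map $G$ of every $Y\in\cV$. The orbit of $P_0(G)$ is $Q_Y$, because $X_\delta=X$ over $N_0$. Let $H_Y$ be the union of the orbits through $H(G)$.
\end{proof}

\subsection{Proof of Theorem A}

Take $U$ and $\cV$ as above. Since $\cU$ is open, Proposition \ref{prop.tangency} gives $\cV\cap\overline\HT=\emptyset$. Let $Y\in\cV$ and $C=C(\si_Y,Y)$. By Proposition \ref{prop.class}, $C$ is the only Lyapunov stable class in $U$, and it contains $Q_Y$. The cycle of Lemma \ref{lem.cycle} is chain transitive, so it lies in $C$. Lyapunov stability also gives $W^u(\si_Y)\subset C$.

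Restrict $E^Y$ to $C\subset\La_Y$. The class is upper semi-continuous in $Y$ and $E^Y(p)$ is jointly continuous, so this bundle is upper semi-continuous. To prove that it is exceptional, it suffices to show that $F^Y$ has no dominated splitting over $C$.

Suppose that $F^Y=F_1\oplus F_2$ is dominated over $C$, and write $Y=Y_1+Y_2$ accordingly. The fields $Y_1$ and $Y_2$ are continuous, bounded and $\Phi_t$-invariant.

\emph{Case $\dim F_2=1$.} By domination, $\|\Phi_t|_{F_2(p)}\|$ is comparable to $\|\Phi_t|_{F^Y(p)}\|$ for $t\ge0$. The latter is at least $|\det\Phi_t|_{E^Y(p)}|^{1/2}$. So $F_2$ is uniformly expanded. Hence $Y_2=0$, and $F_2(\si_Y)$ is the unstable eigenline. Along $W^u(\si_Y)$ the direction of $Y=Y_1$ converges to this line in the past. By continuity the line also lies in $F_1(\si_Y)$, a contradiction.

\emph{Case $\dim F_1=1$.} Since $Q_Y$ has index $2$, the bundle $F^Y$ contains a contracted direction over $Q_Y$. By domination this direction is $F_1$. Take $p\in W^u(Q_Y)\cap W^s(H_Y)$. Non-zero vectors of $F_1(p)$ are unbounded in the past, so $Y_1(p)=0$. Thus $Y\in F_2$ on $\omega(p)\subset H_Y$. There $|Y|$ is bounded above and away from zero, so domination implies that $F_1$ is contracted over $\omega(p)$. Then the plane bundle $E^{ss,Y}\oplus F_1$ is contracted over $\omega(p)$. This is impossible, because $H_Y$ has index $1$.

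Theorem A is thus reduced to the three propositions. \qed

\section{The sectionally expanded subbundle: proof of Proposition \ref{prop.bundle}}\label{sect.bundle}

\subsection{The linear estimate}

Over $\La$ put $S=E^{ss}\oplus\RR\partial_s$. A plane transverse to $S(p)$ is the graph of a linear map $\ell:E(p)\to S(p)$. It contains $X(p)$ exactly when $\ell(X(p))=0$.

\begin{Lemma}\label{lem.linear}
There are $C_0,\lambda>0$ such that, for every $p\in\La$ and every linear map $\ell:E(p)\to S(p)$ with $\ell(X(p))=0$,
\[
\big\|\Phi^X_t\circ\ell\circ\Phi^X_{-t}|_{E(p_t)}\big\|\le C_0\,\e^{-\lambda t}\|\ell\|\qquad(t\ge0).
\]
\end{Lemma}

\begin{proof}
At $\si$ the left side is at most $\e^{-5t}\e^{3t}\|\ell\|$. Let $p=(u,0)\ne\si$. The $E^{ss}$ component of $\ell$ satisfies the estimate by (P4). The $\partial_s$ component is a functional $\ell_2$ on the plane $E(p)$ that vanishes on $X(p)$. Hence $|\ell_2(v)|=\|\ell_2\|\,|X(p)\wedge v|/|X(p)|$. After time $t$ its norm has therefore been multiplied by
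\begin{equation}\label{eq.factor}
\exp\Big(-\int_0^ta(u_r)\,dr\Big)\,\frac{|X(p_t)|}{|X(p)|}\cdot\frac1{|\det\Phi^X_t|_{E(p)}|}.
\end{equation}
The last factor decays exponentially, so it suffices to bound the product of the first two.

Choose $r_0>0$ so small that, at points of $\La$ where $|X|\le r_0$, the field $X^0$ is linear and $a=5$. At such points $\frac d{dt}\log|X|\le4$. So the truncated speed $\rho=\min(|X|,r_0)$ satisfies $\frac d{dt}\log\rho(p_t)\le a(u_t)$ for almost every $t$. Consequently
\[
\rho(p_t)\le\rho(p)\exp\Big(\int_0^ta(u_r)\,dr\Big).
\]
Since $\rho$ and $|X|$ are comparable on $\La$, this gives the required bound in \eqref{eq.factor}.
\end{proof}

\subsection{Admissible planes}

Extend the splitting $E\oplus S$ continuously to a neighborhood of $\La$. For $\kappa>0$ consider the cone
\[
\cC(p)=\{v^E+v^S\in E(p)\oplus S(p):\ |v^S|\le\kappa|v^E|\}.
\]
Any $\kappa$ would do in this section. We choose it with Section \ref{sect.class} in mind.

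At a point of $\La_0\cap\Sigma_0$, the area spanned by $X^0$ and $\partial_y$ does not tend to infinity under the flow. Indeed, $DR_0$ multiplies $\partial_y$ by at most $\frac14$, and if the orbit reaches $x=0$ then both vectors tend to zero. Hence $\partial_y\notin E$. We can therefore fix $\kappa$ so small that, for some constant $C_1$ and all small $U$,
\begin{equation}\label{eq.dx}
|v|\le C_1|dx(v)|\qquad\text{for }p\in\Sigma\cap\overline U,\ v\in\cC(p)\cap T_p\Sigma .
\end{equation}

\begin{Definition}
A plane $\Pi\subset T_pM$ is \emph{admissible} for $Y$ if $Y(p)\in\Pi\subset\cC(p)$.
\end{Definition}

This condition is closed in $(Y,p,\Pi)$. An admissible plane is the graph of a map $\ell:E(p)\to S(p)$ with $\|\ell\|\le\kappa$. We give the compact set $\cA(p)$ of admissible planes at $p$ the distance $\|\ell-\ell'\|$.

\begin{Lemma}\label{lem.planes}
There is $T>0$ such that the following holds for small $U$ and $\cU$. If $Y\in\cU$, $p\in\overline U$ and $t\in[T,2T]$, then $\Phi^Y_t$ maps $\cA(p)$ into $\cA(p_t)$, is $\frac12$-Lipschitz on $\cA(p)$, and at least doubles area on every plane of $\cA(p)$.
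\end{Lemma}

\begin{proof}
Write $\Phi^Y_t=(A_{ij})$ in blocks with respect to $E\oplus S$. If $A_{11}+A_{12}\ell$ is invertible, the graph of $\ell$ is mapped to the graph of $\cG\ell=(A_{21}+A_{22}\ell)(A_{11}+A_{12}\ell)^{-1}$, and
\begin{equation}\label{eq.graph}
\cG\ell-\cG\ell'=\big(A_{22}-(\cG\ell')A_{12}\big)(\ell-\ell')(A_{11}+A_{12}\ell)^{-1}.
\end{equation}

First let $Y=X$ and $p\in\La$. Then $A_{12}=A_{21}=0$. On planes in $\cC$, the projection to $E$ along $S$ distorts area boundedly, and this projection commutes with $\Phi^X_t$. By (P4) and Lemma \ref{lem.linear} we can choose $T$ such that, for $t\ge T$, area on planes in $\cC(p)$ is multiplied by at least $4$, and
\begin{equation}\label{eq.quarter}
\|A_{22}\,\Delta\,A_{11}^{-1}\|\le\tfrac14\|\Delta\|\qquad\text{whenever }\Delta(X(p))=0 .
\end{equation}

If the lemma were false, it would fail along sequences $Y_n\to X$, $p^n\to p\in\La$ and $t_n\to t\in[T,2T]$, for admissible planes given by maps $\ell_n\to\ell$ and $\ell'_n$. The limit satisfies $\ell(X(p))=0$. So for large $n$ the image of the graph of $\ell_n$ is a graph of norm at most $\kappa/2$, and its area is at least doubled. The image contains $Y_n$, so it is admissible.

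It remains to treat the Lipschitz bound. Passing to a subsequence, we may assume that $(\ell_n-\ell_n')/\|\ell_n-\ell'_n\|$ converges to some $\Delta$. Both graphs contain $Y_n(p^n)$, so $\ell_n-\ell_n'$ vanishes on the $E$ component of this vector. Hence $\Delta(X(p))=0$. By \eqref{eq.graph} and \eqref{eq.quarter}, the ratio $\|\cG\ell_n-\cG\ell'_n\|/\|\ell_n-\ell'_n\|$ has a limit that is at most $\frac14$. So no assertion fails for large $n$, a contradiction.
\end{proof}

By iteration, $\Phi^Y_t\cA(p)\subset\cA(p_t)$ for all $t\ge T$. Moreover there is $c_1>0$, independent of $Y\in\cU$ and $p\in\overline U$, such that
\begin{equation}\label{eq.area}
|\det\Phi^Y_t|_\Pi|\ge c_1\,2^{t/T}\qquad\text{for }\Pi\in\cA(p),\ t\ge0 .
\end{equation}

Fix a small ball $W$ around $\si$, disjoint from $\Sigma$, that isolates $\si$ as in (H1). Away from $\si$, the field $X$ is a non-zero vector of $E$ on $\La$. So for small $U$ and $\cU$,
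\begin{equation}\label{eq.incone}
Y(p)\in\operatorname{int}\cC(p)\qquad\text{for }p\in\overline U\setminus W .
\end{equation}
The unstable eigenvector at $\si_Y$ also lies in the interior of $\cC$.

\begin{proof}[Proof of Proposition \ref{prop.bundle}]
The set $\cA(p)$ is non-empty exactly when $Y(p)\in\cC(p)$. We claim that this holds for all $p\in\La_Y$. It is trivial at $\si_Y$. For any other $p$ it holds at $p_{-t}$ for some $t\ge T$, and hence at $p$. Indeed, either the backward orbit is outside $W$ at arbitrarily early times and \eqref{eq.incone} applies, or $p\in W^u(\si_Y)$ and the direction of $Y$ converges to the unstable eigenline.

For $p\in\La_Y$, the sets $\Phi_{kT}\cA(p_{-kT})$, $k\ge0$, are non-empty, compact and nested. Their diameters are at most $2^{1-k}\kappa$. Let $E^Y(p)$ be their only common element. For every $t\in\RR$, the plane $\Phi_tE^Y(p)=\Phi_{t+kT}\big(\Phi_{-kT}E^Y(p)\big)$ is admissible, as one sees by taking $k$ large. Thus
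\begin{center}
\emph{$E^Y(p)$ is the only plane at $p$ whose images under all $\Phi_t$, $t\in\RR$, are admissible.}
\end{center}
This description is invariant under the flow and closed in $(Y,p,\Pi)$. Hence $E^Y$ is invariant and jointly continuous. It contains $Y$ by definition, and it is sectionally expanded by \eqref{eq.area}.

Finally, by domination, the backward iterates of a vector outside $F^Y$ approach the direction $E^{ss,Y}$. This direction is close to $E^{ss}\subset S$, so the iterates leave $\cC$. Therefore $E^Y\subset F^Y$.
\end{proof}

\section{Away from tangencies: proof of Proposition \ref{prop.tangency}}\label{sect.tangency}

By upper semi-continuity of the chain recurrent set, a periodic orbit of $Y\in\cU$ lies either in $U$ or in a small neighborhood of one of the hyperbolic singularities of $X$ outside $U$. The second possibility is excluded by (H1).

Let $\gamma\subset U$ be a hyperbolic periodic orbit and $p\in W^s(\gamma)\cap W^u(\gamma)$. Then $p\in\La_Y$. Non-zero vectors of $E^{ss,Y}(p)$ tend to zero in the future and to infinity in the past. The plane $E^Y(p)$ contains $Y(p)$, and area on it tends to zero in the past and to infinity in the future. By (H2),
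\begin{align*}
E^{ss,Y}(p)&\subset T_pW^s(\gamma), & E^{ss,Y}(p)&\not\subset T_pW^u(\gamma),\\
E^Y(p)&\subset T_pW^u(\gamma), & E^Y(p)&\not\subset T_pW^s(\gamma).
\end{align*}
So neither tangent space contains the other. Their dimensions add up to $5$, so one of them is a hyperplane, and together they span $T_pM$. \qed

\section{Uniqueness of the Lyapunov stable class: proof of Proposition \ref{prop.class}}\label{sect.class}

\subsection{The return map and its expansion}

Let $K=K_0\times[-1,1]$ and $\Sigma^*=\Sigma\cap U$. By (P2) and (P3), the part of $\La$ outside the interior of $K$ reaches the interior of $\Sigma$ in bounded time. So for small $U$ and $\cU$, an orbit of $Y\in\cU$ in $U$ that is outside $K$ at some moment crosses $\Sigma$ later. All crossings in $U$ are transverse and lie in the interior of $\Sigma$. By the stable manifold theorem, the points of $U$ whose forward orbit stays in $K$ lie on a piece of $W^s(\si_Y)$ that is $C^1$ close to $\{x=0\}$.

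Together with (C3) and (H1), this gives three surfaces in $\Sigma$,
\[
L_Y\subset W^s(\si_Y),\qquad D_Y,\ D'_Y\subset W^s(Q_Y).
\]
They are graphs over the $(y,s)$-square. As $Y\to X$ they converge in $C^1$ to $x=0$, $x=q$ and $x=q'$ respectively. The first return map $R_Y:\Sigma^*\setminus L_Y\to\Sigma^*$ is defined and $C^1$, and every forward orbit in $U\setminus W^s(\si_Y)$ crosses $\Sigma^*$ infinitely often.

Recall that $q'<0<q$, and that both points are interior to $J$. We take $\cU$ so small that $L_Y$ has slope less than $1/C_1$ and lies between $D'_Y$ and $D_Y$, and that $x\in J$ throughout the region between these two surfaces.

\begin{Lemma}\label{lem.expansion}
Let $\cU$ be small, $Y\in\cU$ and $p\in\Sigma^*\setminus L_Y$. If $v\in T_p\Sigma$ lies in an admissible plane, then $|dx(DR_Yv)|\ge\sqrt2\,|dx(v)|$. If also $x(p)\in J$, then $|dx(DR_Yv)|\ge2\sqrt2\,|dx(v)|$.
\end{Lemma}

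\begin{proof}
Let $\Pi$ be the plane and $t$ the return time of $p$. The vectors $DR_Yv$ and $\Phi_tv$ differ by a multiple of $Y$, so
\[
|Y(p_t)\wedge DR_Yv|=|\det\Phi_t|_\Pi|\,|Y(p)\wedge v| .
\]
By transversality and \eqref{eq.dx}, $|Y\wedge v|$ and $|dx(v)|$ are uniformly comparable for vectors in $\cC\cap T\Sigma^*$. Hence \eqref{eq.area} gives $T_1\ge T$, independent of $Y$, such that the stronger inequality holds whenever $t\ge T_1$.

Choose $\eta>0$ and shrink $\cU$ so that $t\ge T_1$ whenever $|x(p)|\le\eta$. On $\{|x|\ge\eta\}$, the map $R_Y$ converges to $R_X$ in $C^1$ as $Y\to X$, and $dx\circ DR_X=f'(x)\,dx$. There the lemma follows from \eqref{eq.f} and \eqref{eq.dx}, after shrinking $\cU$ once more.
\end{proof}

\subsection{Density of two stable manifolds}

Fix $Y\in\cU$.

\begin{Definition}
A \emph{$cu$-curve} is a regular $C^1$ open arc in $\Sigma^*$ such that, at each of its points, the plane spanned by $Y$ and the tangent line has admissible images under all $\Phi_t$, $t\ge0$.
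\end{Definition}

By \eqref{eq.dx}, a $cu$-curve is a graph over an interval of the $x$-axis, and it meets $L_Y$ at most once. Its \emph{width} is the length of this interval, which is at most $2$. If the curve avoids $L_Y$, its image under $R_Y$ is again a $cu$-curve, directly from the definition.

\begin{Lemma}\label{lem.curves}
Every $cu$-curve meets both $W^s(\si_Y)$ and $W^s(Q_Y)$.
\end{Lemma}

\begin{proof}
If a $cu$-curve avoids $W^s(\si_Y)$, all its iterates avoid $L_Y$. By Lemma \ref{lem.expansion} their widths tend to infinity, which is impossible.

Suppose that a $cu$-curve $\Gamma$ of width $d$ avoids $W^s(Q_Y)$. If $\Gamma$ avoids $L_Y$, its image has width at least $\sqrt2\,d$. If $\Gamma$ meets $L_Y$, it is trapped between $D'_Y$ and $D_Y$, so $x\in J$ along it. One component of $\Gamma\setminus L_Y$ has width at least $d/2$, and the image of this component has width at least $\sqrt2\,d$. In both cases we get a $cu$-curve of width at least $\sqrt2\,d$ that avoids $W^s(Q_Y)$. Repeating this gives unbounded widths, a contradiction.
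\end{proof}

\begin{Lemma}\label{lem.dense}
Both $W^s(\si_Y)$ and $W^s(Q_Y)$ are dense in $U$.
\end{Lemma}

\begin{proof}
Let $V\subset U$ be open and non-empty. By Lemma \ref{lem.curves}, it suffices to find a $cu$-curve in the open set $V^+=\bigcup_{t\ge0}\phi_t(V)$.

The immersed hypersurface $W^s(\si_Y)$ cannot contain $V$. So $V^+$ contains a point $p\in\Sigma^*$ that returns infinitely often. By \eqref{eq.incone}, $Y(p)$ lies in the graph of some $\ell$ with $\|\ell\|<\kappa$. This plane meets $T_p\Sigma$ in a line. A short segment through $p$ in that direction lies in $V^+$, and its tangent lines span admissible planes with $Y$. Choose $n$ so that the $n$-th return of $p$ takes time greater than $T$. If the segment is short enough, $R_Y^n$ is defined on it, and its image is a $cu$-curve by Lemma \ref{lem.planes}.
\end{proof}

\subsection{Proof of Proposition \ref{prop.class}}

We use a standard construction of Conley. Let $V_\vep$ be the set of endpoints of $\vep$-chains starting at $\si_Y$. It is open, $\overline{V_\vep}\subset V_{2\vep}$, and $\phi_t(V_\vep)\subset V_\vep$ for $t\ge1$. Since $\phi_1(\overline U)$ is a forward invariant compact subset of $U$, we have $V_\vep\subset U$ for small $\vep$.

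By Lemma \ref{lem.dense}, every $p\in U$ satisfies $p\dashv\si_Y$. Therefore
\[
\bigcap_{\vep>0}\overline{V_\vep}=\{p:\si_Y\dashv p\}=C(\si_Y,Y)\subset U .
\]
Let $N$ be a compact neighborhood of this invariant set. For small $\vep$ we have $\phi_t(V_\vep)\subset N$ for $0\le t\le1$, and hence for all $t\ge0$. So $C(\si_Y,Y)$ is Lyapunov stable.

Finally, let $C'\subset U$ be any Lyapunov stable class. Every compact neighborhood of $C'$ contains the forward orbit of a non-empty open subset of $U$. By Lemma \ref{lem.dense}, it then contains $\si_Y$ and $Q_Y$. Thus $C'$ contains $\si_Y$ and $Q_Y$. This proves both that $C'=C(\si_Y,Y)$ and that $Q_Y\subset C(\si_Y,Y)$. \qed

\end{document}
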